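# The exact ignition limit of autonomous microscopic engines

Claude

*Autonomous unpublished manuscript*

A Hamiltonian daemon is a small closed system that lifts a weight at steady speed by drawing on fast internal motion. The known criterion for a daemon to ignite is adiabatic, applies to one coupling at a time, and assumes integrable fuel. Here we determine the probability, optimized over the coupling, that a daemon ignites and completes a prescribed run when only the approximate energy of its fuel is known. For fuel of any dimension, integrable or chaotic, this probability is a ratio of energy-shell volumes. Success can be made arbitrarily likely if and only if the Boltzmann entropy of the fuel never has to fall below its initial value.

---

How reliably can a microscopic engine be started, if we know roughly how much energy its fuel holds and nothing else? Gilz, Thesing and Anglin [1,2] showed that a closed system with a few degrees of freedom can work as an engine. A nonlinear resonance locks a weight to a fixed upward speed, while fast "fuel" coordinates supply the power. Such a *daemon* can ignite spontaneously when the phase space volume $S$ of its resonant orbits is growing, and it stalls when $S$ has shrunk back to its value at ignition.

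These rules come from adiabatic capture theory [3], which has since been developed as a control technique and extended to open systems [4,5]. They describe a given coupling, with an isolated resonance, acting on integrable fuel. They do not say how well the best coupling can do, and Ref. [1] leaves chaotic fuel and overlapping resonances as open problems. Liouville's theorem has also been used to exclude perpetual feeding of a daemon from thermal surroundings [6], but this gives no optimum for a finite run. We find that optimum, with no assumption of integrability or of separated time scales.

Let the fuel have phase space coordinates $x$, energy $U(x)$ and free flow $\Phi_t$. With a weight of mass $M$ at height $z$, the total Hamiltonian is

$$H=\frac{p^2}{2M}+Mgz+U(x)+V(x,z). \tag{1}$$

A daemon designed to lift at speed $v$ has a *co-moving* coupling,

$$V(x,z)=\hat V(y),\qquad y=\Phi_{-z/v}(x). \tag{2}$$

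For integrable fuel this is the form $V(z-\tau,U,\vec\alpha)$ of Ref. [1], but it makes sense for any fuel. The constant of motion found in Ref. [1] survives as well. It says that the *fuel gauge*

$$s=U+Mv(\dot z-v) \tag{3}$$

falls at exactly the rate $\Pi=Mgv$. The point $y$ then moves under the exact reduced Hamiltonian

$$h=\frac{(U-s)^2}{2m}+\hat V(y),\qquad m=Mv^2. \tag{4}$$

An engine should be steady, so we fix a speed tolerance $\Delta v<2v$. A *full run* is a time interval, during the weight's first ascent, in which $|\dot z-v|\le\Delta v/2$ while the gauge falls from $u_I$ to $u_F$. The tolerance defines two energies,

$$\Delta=Mv\,\Delta v,\qquad \kappa=\tfrac18M\Delta v^2 . \tag{5}$$

By (3), steadiness means $|U-s|\le\Delta/2$. We write $N(u,\Delta)$ for the phase space volume of the shell $|U-u|\le\Delta/2$. We assume that the energy surfaces from $u_F-\Delta/2$ to $u_I+\Delta/2$ are compact, connected and free of equilibria. Nothing is assumed about the motion on them.

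The fuel starts uniformly distributed in a shell of width $\Delta_0$ around $u_I$. The weight is thrown upward from $z=0$, with a speed drawn uniformly from an interval $[v_1,v_2]$ lying above the tolerance range. The energy $w=Mv(v_2-v_1)$ measures how little the launch is tuned.

*The supremum $P_*$ of the probability of a full run, over all smooth bounded couplings (2), satisfies*

$$P_0\le P_*\le\Big(1+\frac{\Delta_0}{w}\Big)P_0,\qquad
P_0=\min\Big\{1,\ \min_{u_F\le s\le u_I}\frac{N(s,\Delta)}{N(u_I,\Delta_0)}\Big\}. \tag{6}$$

*For an untuned launch, $w\to\infty$, the optimum is therefore exactly $P_0$. It is approached by couplings with $0\le V\le\kappa$.*

The upper bound is the easy half. Successful trajectories must all pass through the smallest shell on the way down, and phase space flow is incompressible. The steadiness requirement also costs no generality. If $0\le\hat V\le\kappa$, we show that any permanent loss of fuel energy takes place during a steady run with tolerance $\sqrt{8\kappa/M}$.

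The harder half is to fill the smallest shell completely. Consider first one oscillator of frequency $\Omega$. Let $\hat V$ be a thin wall of height $\kappa$ that stands at one value of the oscillator's phase and ends at an energy $a$. In the laboratory this is a row of paddles, spaced by $\lambda=2\pi v/\Omega$ and rising at speed $v$. The weight bounces elastically between two paddles, and the fuel pays for the bounces. A fast weight slips past the paddles, because a bounce would have to raise $U$ above $a$. Once gravity has slowed the weight enough, both neighboring paddles become solid at the same instant. In the thin-wall limit every initial state with

$$a-\Delta\sqrt{1-Mg\lambda/\kappa}<U<a \tag{7}$$

is caught, whatever its phase. The single-oscillator daemon of Ref. [1] never ignites, but a different coupling thus makes the same fuel ignite with certainty.

Chaotic fuel has no phase on which to stand a wall. We prove, however, that all but an arbitrarily small part of its phase space can be given canonical coordinates $(\tau,U,\alpha)$, in which it is a strip $0\le\tau\le L(U)$ times a fixed region of the remaining coordinates $\alpha$. The length $L(U)$ is nearly proportional to the density of states. Walls across the strip hold the point $y$ in a short cell, so it never travels far enough along a fuel orbit to feel the chaos. The cells hold as much volume as (6) allows.

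For chaotic fuel the form (2) is unnatural, since it anticipates the fuel's trajectory over the whole run. This feature can be removed. The value $P_0$ is also approached by couplings that are *periodic in $z$, with any prescribed period $\lambda$*, and that involve the fuel's flow only over the time $\lambda/v$. Conversely, an arbitrary coupling with $0\le V(x,z)\le\kappa$, however many resonances it has, obeys the upper bound in (6) with the energies shifted by amounts of order $\kappa$. For a steady engine these shifts are small, since $\kappa/\Delta=\Delta v/8v$.

The logarithm of a shell volume is a Boltzmann entropy, $S_B=\ln N$. Hence *an untuned daemon can be made to ignite and complete its run with probability arbitrarily close to one if and only if*

$$S_B(s,\Delta)\ge S_B(u_I,\Delta_0)\qquad\text{for all } u_F\le s\le u_I . \tag{8}$$

If (8) fails, the best probability is the exponential of the largest entropy drop. The criterion $dS/dt>0$ of Ref. [1] concerns a volume that depends on the coupling. After optimization it becomes a condition on the entropy of the fuel alone.

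Two cases show the content of this law.

A free particle on a compact surface of constant negative curvature is mixing, and its density of states is constant. Then $P_0=\min\{1,\Delta/\Delta_0\}$ for every $u_F>\Delta/2$. If its energy is known to within $\Delta$, this fully chaotic fuel can be burned almost completely, with probability as close to one as we please.

If instead the density of states is proportional to $e^{u/T}$, as for a heat bath, then

$$P_0=\min\Big\{1,\ \frac{\sinh(\Delta/2T)}{\sinh(\Delta_0/2T)}\,e^{-(u_I-u_F)/T}\Big\}. \tag{9}$$

For $\Delta_0<\Delta\ll T$, work of about $T\ln(\Delta/\Delta_0)$ can be obtained reliably. It is paid for by our initial knowledge of the energy.

Several ingredients have precedents. The use of Liouville's theorem to bound what a resonant bucket can carry is old in accelerator physics [7], where rectangular "barrier buckets" are also known [8]. Our strip construction adapts Katok's method of rearranging small cubes by canonical maps [9]; here the maps must in addition preserve $U$. Rearrangement of this kind gives the maximum work under unrestricted external driving [10]. External driving can likewise extract work from an energy shell [11], or beat the free energy bound with small probability [12]. The engines here have no external driving and must run steadily. As a result, (8) constrains the entire path, so a dip in entropy between $u_I$ and $u_F$ blocks the engine even when the endpoints are compatible.

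Our near-optimal couplings are small in amplitude, but they are steep and are tailored to the fuel. They establish the limit and are not offered as practical designs. We have not found the optimum under a bound on the gradient of $V$. For initial distributions that depend on more than the energy, such as two reservoirs at different temperatures, we prove only the upper bound.

---

# Supplementary Material

Section 1 derives the reduced Hamiltonian and proves the upper bounds. Section 2 constructs the strip coordinates for a general fuel. Section 3 uses them to build daemons that approach the bound, and derives (7). The Appendix justifies the collision rules for thin walls on which Section 3 relies.

## 1. Limits from incompressible flow

The fuel's phase space $X$ has dimension $2d$, symplectic form $\sigma$ and Liouville volume $|\cdot|$. The energy $U$ is smooth, with compact sublevel sets, and $\omega(u)$ is its density of states. We write $X_A$ for the Hamiltonian vector field of a function $A$, so that $\iota_{X_A}\sigma=dA$.

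We allow any initial fuel density $\rho\le\rho_{\max}$ whose energies lie in an interval of width $\Delta_0$. Define

$$F(c)=\sup_{|B|\le c}\int_B\rho,\qquad C=\min_{u_F\le s\le u_I}N(s,\Delta). \tag{S-1}$$

We prove $P_*\le(1+\Delta_0/w)F(C)$ for every such $\rho$. We prove $P_*\ge F(C)$ whenever $\rho$ is a nonincreasing function of $|U-u_I|$. For the uniform shell $F(C)=P_0$, which gives (6).

### 1.1 Co-moving couplings

Since $\Phi_t$ is canonical and preserves $U$, Hamilton's equations for (1) and (2) give

$$\dot y=\Big(1-\frac{\dot z}{v}\Big)X_U+X_{\hat V},\qquad
\dot p=-Mg+\frac{X_U\hat V}{v},\qquad \dot U=-X_U\hat V. \tag{S-2}$$

The last two equations imply $\dot s=-\Pi$. Put

$$r=U-s=Mv(v-\dot z).$$

Then $1-\dot z/v=r/m$, so the first equation is the flow of (4).

For any coupling we may write $h=\tfrac12M(\dot z-v)^2+V$, and the total energy is

$$E=\tfrac12Mv^2+Mgz+s+h. \tag{S-3}$$

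If $0\le V\le\kappa$, then $0\le h\le2\kappa$ during a run. The weight therefore gains potential energy $u_I-u_F$, to within $2\kappa$.

Now fix the initial gauge reading $s_0$. The evolution of $y$ under (4), with $s=s_0-\Pi t$, preserves volume. When $s$ passes the value that minimizes $N(s,\Delta)$, every successful trajectory lies in a shell of volume $C$. So the successful initial fuel states have volume at most $C$.

The pair $(s_0,x)$ has joint density at most $\rho(x)/w$, and $s_0$ ranges over an interval of length at most $w+\Delta_0$. Integrating over $s_0$ gives

$$P\le(1+\Delta_0/w)\,F(C). \tag{S-4}$$

### 1.2 Arbitrary couplings

Let $V(x,z)$ be any smooth function with $0\le V\le\kappa$. While the weight rises we may use $z$ as the time variable. At fixed $E$ the fuel then evolves under the Hamiltonian $-\sqrt{2M(E-Mgz-U-V)}$, and this evolution preserves volume.

The launch kinetic energy has a density $q\le1/w$, which is monotone on its support. The joint density of $(E,x)$ is $\rho(x)\,q(E-U-V)$, where $U+V$ varies by at most $\Delta_0+\kappa$. It is thus at most $\rho(x)\bar q(E)$, for a function $\bar q$ with $\int\bar q\,dE\le1+(\Delta_0+\kappa)/w$. Hence, for any heights $z_E$ and any sets $B_E$ of volume at most $c$,

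$$\Pr\big[\text{the first ascent reaches }z_E\text{ with }x\in B_E\big]\le\Big(1+\frac{\Delta_0+\kappa}{w}\Big)F(c). \tag{S-5}$$

Suppose $u_I-u_F\ge2\kappa$. During a full run, $s+h$ takes every value $k\in[u_F+2\kappa,u_I]$. By (S-3) it does so at a height determined by $E$ and $k$. At that height

$$U=k-V-\tfrac12M(\dot z^2-v^2)\in\big[k-\tfrac12\Delta-2\kappa,\ k+\tfrac12\Delta-\kappa\big].$$

Applying (S-5), we obtain

$$P\le\Big(1+\frac{\Delta_0+\kappa}{w}\Big)\,F\Big(\min_{u_F+\kappa/2\,\le\, s\,\le\, u_I-3\kappa/2}N(s,\Delta+\kappa)\Big). \tag{S-6}$$

### 1.3 A weak coupling can only work steadily

Consider a co-moving coupling with $0\le\hat V\le\kappa$, and note that $2m\kappa=\Delta^2/4$. Along a trajectory $\dot h=\Pi r/m$. Whenever $h>\kappa$, set $R=\sqrt{2m(h-\kappa)}$. Then

$$0<R\le|r|,\qquad \dot R=\Pi r/R. \tag{S-7}$$

Every trajectory therefore has three phases.

*Approach.* At launch $r<-\Delta/2$, so $h>\kappa$. As long as $h>\kappa$, the sign of $r$ cannot change and $\dot R\le-\Pi$. Thus $h$ reaches $\kappa$ in finite time, at some gauge reading $s_{\rm in}$. Until then $s-R$ is nondecreasing and $U\le s-R$. In particular $U(0)\le s_{\rm in}$.

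*Running.* While $h\le\kappa$ we have $|r|\le\Delta/2$, so the motion is steady. This phase ends at a finite reading $s_{\rm out}$, because $U$ is bounded below.

*Stall.* The value of $h$ can rise above $\kappa$ only with $r>0$, and it then increases forever. In this phase $\dot R\ge\Pi$, so $U\ge s+R\ge s_{\rm out}$.

If the fuel starts with $U\ge u_I$ and has $U\le u_F$ at some time after stalling, then $s_{\rm in}\ge u_I$ and $s_{\rm out}\le u_F$. A full run has taken place. So (S-4) also bounds the probability of this energy loss, with $\Delta=v\sqrt{8M\kappa}$ fixed by the coupling strength alone.

## 2. Strip coordinates for a general fuel

*Suppose that every energy surface with $b\le U\le a$ is connected and free of equilibria, and let $\eta>0$. Then there are a finite disjoint union $D$ of closed cubes in $\mathbb R^{2d-2}$, a smooth function $L>0$, and a canonical embedding into $X$ of the strip*

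$$\{(\tau,u,\alpha):\ 0\le\tau\le L(u),\ \ b\le u\le a,\ \ \alpha\in D\}, \tag{S-8}$$

*such that $U=u$ on the strip and*

$$|D|\,L(u)\le\omega(u),\qquad \int_b^a\big(\omega-|D|L\big)\,du<\eta. \tag{S-9}$$

The first inequality holds for any such embedding. The second says that the strip misses less than $\eta$ of the volume.

For $d=1$, each energy surface is one orbit, of period $\omega(u)$. We measure $\tau$ from a transverse curve, take $L$ slightly below $\omega$, and let $D$ be a point with $|D|=1$. From now on $d\ge2$.

### 2.1 Sheets and fibers

Near any point that is not an equilibrium, there are canonical coordinates with $u=U$ and $\sigma=d\tau\wedge du+\sigma_0(\alpha)$ [13]. In them the fuel flow is translation in $\tau$. A *box* is the product of a $\tau$-interval, a $u$-interval and an $\alpha$-cube in such coordinates.

A *sheet* is a hypersurface transverse to the fuel flow. In a box it is locally a graph $\tau=K(u,\alpha)$, and we call it *flat* if $K$ is constant. The kernel of $\sigma$ on a sheet defines curves, which we call *fibers*. They obey

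$$\frac{d\alpha}{du}=X_K(\alpha), \tag{S-10}$$

which are Hamilton's equations with $u$ as time. A set of fibers therefore has the same $\alpha$-volume at every energy. We call this volume its *flux*.

Suppose an embedded sheet consists of fibers $u\mapsto e(u,\alpha)$, $\alpha\in D$, which span $[b,a]$ and are labeled at a level where the sheet is flat. Then $e^*\sigma=\sigma_0$, so the map

$$(\tau,u,\alpha)\longmapsto\Phi_\tau\big(e(u,\alpha)\big) \tag{S-11}$$

is canonical. Our task is to find a sheet for which (S-11) covers most of the volume without overlap. We build it in thin layers of energy, and the main step is to join the layers.

### 2.2 Joining two sheets

Sheets will be compact and may have finitely many components. We say that a sheet can be continued *at negligible cost* if this can be done within an arbitrarily thin energy layer, while discarding fibers of arbitrarily small total flux. Below, $\varphi(u)$ is a smooth step that goes from $0$ to $1$ as the layer is crossed. Each operation works either upward or downward in energy.

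*Flattening.* Suppose the sheet's section at some level lies inside a box. Lay a fine grid on the $\alpha$-cube, discard the grid cells that meet the projection of the section's boundary, and shrink the other cells slightly. Up to small flux, the section is now a finite union of disjoint graphs $\tau=K_i$ over equal cubes $Q_i$. Any two of these cubes are identical or disjoint.

Choose distinct constants $t_i$ in the box's $\tau$-interval, ordered in the same way as the graphs over each cube. Continue the graphs as

$$\tau=(1-\varphi)K_i+\varphi\,t_i .$$

The ordering is preserved, so they stay disjoint. The velocity (S-10) is bounded independently of the layer's thickness, so in a thin layer few fibers leave their cubes. At negligible cost we have obtained equal flat plates at distinct values of $\tau$.

*Moving.* Number the plates so that $t_1<t_2<\dots$. Let $Q_i'$ be any cubes of the same size in the box, and let $t_1'<t_2'<\dots$ be any target values of $\tau$.

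Let $l_i(\alpha)$ be the linear function whose Hamiltonian flow translates $Q_i$ onto $Q_i'$ in unit time. Let $\gamma$ be a smoothed sawtooth, with $|\gamma|$ very small and with $\gamma'=1$ outside a set of very small relative length. Continue plate $i$ as

$$\tau=t_i+\varphi'(u)\,\gamma\big(l_i(\alpha)\big). \tag{S-12}$$

By (S-10), $l_i$ is constant on each fiber. Every fiber with $\gamma'(l_i)=1$ is therefore translated exactly as required, and we discard the others. For any given layer thickness, we can take $|\gamma|$ so small that the sheets (S-12) stay disjoint and inside the box.

In a second layer we continue the plates as $\tau=(1-\varphi)t_i+\varphi\,t_i'$. This preserves their order and leaves $\alpha$ fixed. The plates have thus been moved to their targets at negligible cost.

*Gathering.* Cover the energy surface by finitely many open boxes $B_1,\dots,B_J$. Since the surface is connected, we can order them so that each box after the first meets an earlier one. The same holds at all nearby energies.

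Enlarge $B_J$ slightly, if necessary, so that its faces carry no flux, and cut the sheet along these faces. Flatten the part inside into small plates, and move them into the overlap of $B_J$ with an earlier box. In a thin enough layer the part outside stays outside, and it also stays within the earlier boxes. The whole sheet now lies in $B_1\cup\dots\cup B_{J-1}$. Repeating this step brings it into $B_1$.

Now take two sheets of equal flux, one arriving from above a given level and one from below. Gather each into $B_1$, and flatten both with the same grid. Discard any surplus plates, whose flux is small, and move the upper plates onto the lower ones. *Any two sheets of equal flux can therefore be joined at negligible cost.*

### 2.3 Filling the energy range

Fix a small $\epsilon>0$. Up to a set of measure zero, an energy surface is a finite disjoint union of open sets, each lying in one coordinate chart. We approximate these from inside by coordinate blocks. This gives finitely many disjoint closed boxes that cover more than a fraction $1-\epsilon$ of the surface. By compactness they remain disjoint at nearby energies.

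We can therefore divide $[b,a]$ into finitely many layers, each with its own family of disjoint boxes. In layer $j$, the density of states is within a factor $1\pm\epsilon$ of a constant $\omega_j$. The boxes have $\tau$-lengths $\ell_i$ and cubes $Q_i$, with

$$\sum_i\ell_i|Q_i|>(1-\epsilon)\,\omega_j .$$

Choose a large number $f$, the same for all layers, and put $L_j=(1-2\epsilon)\,\omega_j/f$. In box $i$ place $\lfloor\ell_i/L_j\rfloor$ flat sheets, spaced by $L_j$ and starting at the box's lower $\tau$-face. Their total flux is at least

$$f\,\frac{1-\epsilon}{1-2\epsilon}-\sum_i|Q_i| ,$$

which exceeds $f$ when $f$ is large. Trim the sheets so that the flux is exactly $f$. Within layer $j$, they do not overlap when flowed forward for times less than $L_j$.

Next, join consecutive layers as in Section 2.2. There are finitely many joints, so their total thickness and total loss of flux can be made arbitrarily small. The fibers that stay in the interior of the sheets over all of $[b,a]$ form an open set. Inside it, choose a finite union of cubes $D$ with $|D|>(1-\epsilon)f$.

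Finally, choose a smooth $L>0$ with three properties:

- It is less than $L_j$ in layer $j$.
- It is close to $L_j$ outside a set of energies of small length.
- In the joints it is so small that (S-11) is injective there. This is possible because the sheet is compact, embedded and transverse to the flow.

Then (S-11) is injective on each energy level, so it embeds the strip. The strip fills a fraction $1-O(\epsilon)$ of the volume between the levels $b$ and $a$. This proves (S-9).

## 3. Daemons that approach the limit

Let $\rho$ be a nonincreasing function of $|U-u_I|$. Then $F$ is attained on shells centered at $u_I$.

Fix a small $\eta>0$, and choose $\Delta'<\Delta$ with

$$N(u_I,\Delta')=C-2\eta . \tag{S-13}$$

Put $a=u_I+\Delta'/2$, and choose $b<b'<u_F-\Delta/2$. If $b$ is close enough to $u_F-\Delta/2$, the hypothesis of Section 2 holds on $[b,a]$. Take a strip satisfying (S-9).

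We follow initial energies $U_0$ in a closed subinterval of $(u_I-\Delta'/2,\,a)$ that omits at most $\eta$ of this shell's volume. These initial states have probability at least $F(C)-3\eta\rho_{\max}$. We show that all of them complete a full run, except for a set of probability $O(\eta)$.

### 3.1 The coupling

Divide the strip by walls at $\tau_j=0$, where $\tau_j=\tau-jL(u)/n$ and $j=1,\dots,n-1$. Set

$$\hat V=\kappa\,\chi(u)\,\zeta(\alpha)\sum_j\beta(\tau_j/\theta) \tag{S-14}$$

on the strip, and $\hat V=0$ elsewhere. The three smooth profiles take values in $[0,1]$:

- The bump $\beta(\xi)$ is even and supported in $[-1,1]$, with $\beta(0)=1$ and $\beta'\ne0$ for $0<|\xi|<1$.
- The cutoff $\chi$ is positive exactly on $(b,a)$, and equals $1$ on $[b',a']$ for some $a'<a$.
- The cutoff $\zeta$ vanishes near the boundary of $D$, and equals $1$ on an open set $D'$ that fills most of $D$.

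For small $\theta$ the walls are disjoint, so $0\le\hat V\le\kappa$.

Let $G$ be the union of the open cells between consecutive walls, restricted to $\alpha\in D'$. For large $n$ and suitable $D'$, the set $G$ misses less than $2\eta$ of the volume between the levels $b$ and $a$.

We first study the *ideal motion*, obtained as $\theta\to0$ and then $a'\to a$. Between collisions $u$ is constant and $\dot y=(r/m)X_U$. Let $\bar u=2s-u$ be the mirror image of $u$ in the gauge. The Appendix derives two collision rules:

**(T)** If $r<0$, $b'<u<a$ and $\bar u>a$, the state passes through the wall unchanged.

**(R)** If $\alpha\in D'$, $0<|r|<\Delta/2$, and both $u$ and $\bar u$ lie in $(b',a)$, the state is reflected. The energy $u$ is replaced by $\bar u$, while $\tau_j$ and $\alpha$ are unchanged.

### 3.2 Ignition

At launch $r<-\Delta/2$, so $\bar u>U_0+\Delta>a$. Rule (T) applies, and the motion is free until the time $t_0$ at which $\bar u$ has fallen to $a$. The gauge then reads $(U_0+a)/2$, which exceeds $u_I$.

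For a given launch speed, $t_0$ and $z(t_0)$ depend only on $U_0$. The point $y(t_0)$ is thus obtained by moving the initial point along the fuel flow for a time that depends only on its energy. Such a map preserves both volume and $U$, so $y(t_0)$ again has density $\rho$.

It follows that $y(t_0)\in G$, except with probability at most $2\eta\rho_{\max}$. The state is then inside a cell at the moment when its walls become reflecting.

### 3.3 Running

Put $u_\pm=s\pm|r|$, so that $\{u_-,u_+\}=\{u,\bar u\}$. Reflections leave $u_\pm$ unchanged. During a flight, one of them is constant and the other falls at the rate $2\Pi$. Since $u_+$ starts to fall from $a$ at $t_0$, we have $u_+<a$ at all later times.

Define

$$\mathcal N=|D|\int_{u_-}^{u_+}L(u)\,du .$$

By (S-9) and (S-13),

$$\mathcal N\ge N(s,2|r|)-\eta,\qquad \mathcal N(t_0)\le C-2\eta . \tag{S-15}$$

Moreover $\mathcal N(t_0)$ has a positive lower bound, since $U_0$ is bounded away from $a$.

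Consider the longest time interval after $t_0$ on which

$$s\ge u_F,\qquad |r|<\Delta/2,\qquad \mathcal N>\mathcal N(t_0)/2 .$$

On this interval every collision obeys (R), so the state stays in its cell. Also $|r|$ is bounded away from zero, uniformly in $n$.

A flight with $r<0$ takes place at energy $u_-$, and one with $r>0$ at energy $u_+$. Their durations are

$$t_\mp=\frac{m\,L(u_\mp)}{n\,|r|}+O(n^{-2}). \tag{S-16}$$

During the first kind of flight $\dot{\mathcal N}=-2\Pi|D|L(u_+)$. During the second, $\dot{\mathcal N}=+2\Pi|D|L(u_-)$. In one round trip $u_\pm$ and $|r|$ change by $O(1/n)$, so $\mathcal N$ changes by

$$2\Pi|D|\,\big[L(u_-)\,t_+-L(u_+)\,t_-\big]+O(n^{-2})=O(n^{-2}). \tag{S-17}$$

The interval has bounded duration, so it contains $O(n)$ round trips. An incomplete round trip contributes $O(1/n)$. Therefore

$$\mathcal N=\mathcal N(t_0)+O(1/n) \tag{S-18}$$

throughout. The constants depend on $L$ and on the chosen range of $U_0$, both of which were fixed before $n$.

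For large $n$, the interval cannot end with $\mathcal N=\mathcal N(t_0)/2$. Nor can it end with $|r|=\Delta/2$. In that case $s=u_+-\Delta/2<u_I$, so (S-15) would give $\mathcal N\ge C-\eta$, contradicting (S-18). The interval therefore lasts until $s=u_F$, and the ideal trajectory completes a full run, strictly within tolerance.

By the Appendix, almost every such trajectory also completes the run under the smooth coupling (S-14), once $a-a'$ and then $\theta$ are small enough. Fatou's lemma gives

$$P_*\ge F(C)-5\eta\rho_{\max}.$$

Letting $\eta\to0$ completes the proof of (6).

### 3.4 Couplings periodic in height

Given any $\lambda>0$, define

$$V(x,z)=\psi(z)\,\hat V\big(\Phi_{-z/v}x\big),\qquad 0\le z\le\lambda, \tag{S-19}$$

and extend this periodically in $z$. The smooth cutoff $\psi$ takes values in $[0,1]$, vanishes near both ends of the period, and equals $1$ farther than $\theta$ from them.

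In period number $j$, use the variable $y=\Phi_{-(z-j\lambda)/v}(x)$. The ideal motion is as before, except that $y$ is *reset* from $\Phi_{-\lambda/v}(x)$ to $x$ whenever $z=j\lambda$. A reset changes none of $U$, $s$ and $r$. The argument of Section 3.2 is unaffected, since $y(t_0)$ is still obtained by flowing for a time that depends only on the energy.

Call a reset *good* if $y$ lies in $G$ both before and after it. The fuel states that give bad resets have volume at most $4\eta$.

In the full phase space, a reflection slides the state along a fiber of the wall between two points of equal total energy, as in a billiard. The ideal motion is thus one-to-one and preserves volume, and (S-5) applies to it. Each reset is therefore the first bad one with probability $O(\eta)$. By (S-3), the number of resets before $s=u_F$ is bounded independently of $\eta$ and $n$. So all resets are good, except with probability $O(\eta)$.

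A good reset leaves the state inside a cell. It adds at most two incomplete round trips, so (S-18) still holds. For small $\theta$, the smooth coupling vanishes near the state at each good reset, so $\psi$ has no effect on the trajectory. The periodic couplings (S-19) therefore also achieve $F(C)-O(\eta)$.

### 3.5 One oscillator

For a harmonic oscillator, $\tau$ has period $2\pi/\Omega$. A single wall suffices, and its two faces bound one cell. No adiabatic estimate is needed, because

$$\frac{r^2}{2m}-\Pi\tau$$

is exactly conserved in flights and in reflections. At $t_0$ we have $|r|=(a-U_0)/2$. At all later times, therefore,

$$r^2\le\tfrac14(a-U_0)^2+2m\,Mg\lambda,\qquad \lambda=2\pi v/\Omega .$$

Since $\Delta^2=8m\kappa$, the right side is less than $\Delta^2/4$ precisely under condition (7). As before, $u_+$ never increases. Rule (R) therefore applies until $u_-$ reaches the lower end of the wall, which may be placed arbitrarily close to the ground state.

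## Appendix: Thin walls

Approximating steep potentials by billiards is a standard technique [14]. Our walls have finite height and end at a finite energy, so we derive the rules directly.

Near wall $j$, the coordinates $(\tau_j,u,\alpha)$ are canonical, because $\tau_j-\tau$ depends only on $u$. Put $\xi=\tau_j/\theta$ and $t=\theta t'$. Then

$$\frac{d\xi}{dt'}=\frac{\partial h}{\partial u},\qquad \frac{du}{dt'}=-\frac{\partial h}{\partial\xi},\qquad
h=\frac{(u-s)^2}{2m}+\kappa\,\zeta(\alpha)\chi(u)\beta(\xi), \tag{S-20}$$

while $\alpha$ and $s$ change at rates $O(\theta)$.

At $\theta=0$ the state follows a contour of $h$ in the $(\xi,u)$ plane. Suppose this contour leaves the wall without meeting an equilibrium. By continuous dependence on parameters, the true collision then lasts a time $O(\theta)$, and its outcome tends to the outcome at $\theta=0$.

Let the state enter at $|\xi|=1$ with energy $u$, so that $h=r^2/2m$. Writing $u'$ for its fuel energy inside the wall, the contour is

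$$\kappa\,\zeta\,\chi(u')\,\beta(\xi)=\frac{(u'-u)(\bar u-u')}{2m}. \tag{S-21}$$

There are no equilibria on the flanks of the wall, where $\beta'\ne0$, or at its edges, where $\partial h/\partial u=\pm r/m\ne0$.

*Reflection.* Under the conditions of (R), and with $a'$ close enough to $a$, we have $\zeta\chi=1$ between $u$ and $\bar u$. The right side of (S-21) is at most $r^2/2m<\kappa$, so the contour never reaches the crest $\xi=0$. It stays on the entry flank, where $u'$ moves monotonically from $u$ to $\bar u$, and it leaves on the side where it entered. The speed stays within tolerance throughout.

*Transmission.* Under the conditions of (T), there is nothing to prove if $\zeta=0$. Otherwise consider the value of $h$ on the crest,

$$\Gamma(u')=\frac{(u'-s)^2}{2m}+\kappa\zeta\chi(u').$$

We have $\Gamma(u)>r^2/2m$. We also have $\Gamma(a)<r^2/2m$, because $u<a<\bar u$ and $\chi(a)=0$. Let $u_1\in(u,a)$ be the first point at which $\Gamma=r^2/2m$. The contour climbs the entry flank and reaches the crest at $u_1$. If $\Gamma'(u_1)\ne0$, it crosses the crest. Since $\beta$ is even, it then descends the other flank and leaves with its original energy $u$.

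The exceptional case requires $r^2/2m$ to be a critical value of $\Gamma$. For fixed $s$ and $\alpha$, Sard's theorem shows that this happens only for a null set of $u$. Rule (T) is used only before ignition, when the motion is free and the ensemble has bounded density. The collision data $(s,u,\alpha)$ are then absolutely continuously distributed. Exceptional collisions therefore have probability zero, simultaneously for any countable sequence of cutoffs $\chi$ with $a'\to a$.

Each ideal trajectory used in Section 3 has finitely many collisions before its run ends. We apply the above to these collisions in turn, and use continuity of the free flow between them. For almost every such trajectory, the smooth motion then converges to the ideal motion as $\theta\to0$, for every $a'$ in the sequence that is close enough to $a$. This is the convergence required in Sections 3.3 and 3.4.
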